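# Thermalization of Every State of a Closed Host–Impurity System and its Heating by Monochromatic Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interacting two-orbital impurities in a finite, isolated gas of free electrons, which move on a network of long one-way wires with large girth. The Hamiltonian contains no randomness, and its coupling constants are small but independent of the volume. Without light, we prove the strong eigenstate thermalization hypothesis: in the thermodynamic limit, every eigenvector has Fermi–Dirac statistics, at every energy and filling. Moreover, every initial state spends almost all of its time in the equilibrium fixed by its energy and particle number, once the observation time is long compared with the time of flight along one wire. If the impurities are driven by monochromatic light, every initial state heats up to infinite temperature, and every Floquet eigenvector is at infinite temperature.

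## 1. Introduction

Optical pumping needs a host medium that carries away the heat produced by the driven impurities. Microscopic theories represent this host by an infinite free field that is *assumed* to start in thermal equilibrium. In that setting, Bru, de Siqueira Pedra and Westrich [BPW] derived an inversion of population from an effective master equation. Bru and de Siqueira Pedra [BP] then justified this equation uniformly in time, using the spectral method of Jakšić and Pillet [JP].

A derivation from quantum mechanics alone should also account for the host. This raises two questions.

1. Why is the host thermal? Free electrons conserve their energy distribution, so only the impurities can make it so.
2. What becomes of the quasi-stationary state when the host is finite and the light stays on?

The expected answers are the eigenstate thermalization hypothesis (ETH) [D, S] and heating to infinite temperature [DR]. We prove both for a closed host–impurity system, with no exceptional eigenvectors and no hypothesis on the initial state (Theorems 3.1–3.3).

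Earlier rigorous results in this direction concern other kinds of systems. ETH holds for Wigner matrices [CES]. Coarse-grained densities equilibrate in free, or generically and very weakly perturbed, Fermi gases [ST, RSTTV], but those results do not cover the momentum distribution. Thermalization without ETH occurs in a nearly integrable random model [HH]. For Clifford circuits, large classes of states heat up [KR], and Tsuji [T] proved strong ETH for special circuits by number-theoretic methods. For a single particle, Anantharaman and Le Masson [AL] proved quantum ergodicity on expanders with few short cycles, which motivates our geometry. We know of no earlier proof of strong ETH for a non-random, time-independent Hamiltonian with two-body interactions of fixed strength.

The central step is a form of molecular chaos that holds for every state: at most times, odd observables on a wire are uncorrelated with the neighbouring wires. The reason is that such correlations cost entropy each time they occur, and the system has only $\log2$ of entropy per site. Molecular chaos gives a large symmetry group. This forces the electrons to be quasi-free both before and after they meet an impurity, which is possible only for Fermi–Dirac distributions.

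Several tools come from earlier work. Removing terms one at a time by the Golden–Thompson inequality is the method of Ahlswede and Winter [AW], and a similar entropy budget is used in online learning of quantum states [ACHKN]. Lemma 4.5 builds on Hastings' decay of odd correlations in Gibbs states [H] and on the partial-transpose bounds of Kuwahara and Saito [KS]. Its use of complex interpolation at the level of exponents was suggested by [NK]. The scattering theory in Lemma 4.1 is a version of [BM, FMU].

The scope of the result is as follows. The host is a chiral network, not a Euclidean crystal, and the impurities become dilute in the thermodynamic limit. Their orbitals are localized states of the host, so the model is a closed analogue of the one in [BP] and does not contain it. We obtain no rate of convergence.

Section 2 defines the model and Section 3 states the theorems. Section 4 proves them. Section 5 recalls some standard tools and gives explicit networks that satisfy our assumptions.

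**Notation 1.1.** $C$ denotes finite constants that may change from line to line. We put $I=(-\pi,\pi)$ and give it the measure $dE/2\pi$. The symbol $c^\#$ stands for $c$ or $c^*$. A *monomial* is a product of distinct Majorana operators $c_x+c_x^*$, $i(c_x-c_x^*)$. A state is *even* if it vanishes on odd monomials.

## 2. The closed host–impurity–light source model

### 2.1 The host as a finite network of free fermions

Let $X$ be a set of $M$ *junctions*, and let $\pi_1,\dots,\pi_5$ be permutations of $X$. For $v\in X$ and $a\in\{1,\dots,5\}$, the *wire* $(v,a)$ of type $a$ leads from $v$ to $\pi_av$. It consists of the sites $(v,a,j)$, $0\le j<\ell_{v,a}$, where $\ell\le\ell_{v,a}\le2\ell$. Let $\Lambda$ be the set of all sites. The *girth* $\mathsf g$ is the smallest number of wires in a cycle, orientations being ignored.

Define a unitary operator $u$ on $\mathbb C^\Lambda$ by $u\delta_{(v,a,j)}=\delta_{(v,a,j+1)}$ inside a wire, and by
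$$u\,\delta_{(v,a,\ell_{v,a}-1)}=\sum_{a'=1}^5\sigma_{a'a}\,\delta_{(\pi_av,a',0)},\qquad \sigma_{a'a}=5^{-1/2}e^{2\pi iaa'/5},$$
at its end. The one-particle Hamiltonian $h$ is the self-adjoint operator with spectrum in $(-\pi,\pi]$ such that $e^{-ih}=u$. Thus the electrons have a linear dispersion and a finite band, and every junction is a symmetric beam splitter.

We write $c(f)$ for the annihilation operators on the fermionic Fock space over $\mathbb C^\Lambda$, and $c_x=c(\delta_x)$.

### 2.2 The impurities and the optical pump

Put $\chi(E)=(2+2\cos E)/\sqrt6$. The impurity at $v$ has the two orbitals
$$f_{v,j}=\chi(h)\delta_{(v,j,0)}=6^{-1/2}(u^{-1}+2+u)\delta_{(v,j,0)},\qquad j=1,2.$$
All these vectors are orthonormal. Let $d_{v,j}=c(f_{v,j})$ and
$$V(\vartheta;d)=\varepsilon_1d_1^*d_1+\varepsilon_2d_2^*d_2+\lambda\,d_1^*d_1d_2^*d_2+\eta\cos\vartheta\,(d_1^*d_2+d_2^*d_1).$$
Each impurity is a four-level system with Hubbard interaction $\lambda$. The last term is a classical pump of strength $\eta$. For a pump frequency $\varpi$, the Hamiltonian is
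$$H(t)=d\Gamma(h)+\sum_{v\in X}V(\varpi t;d_v).\tag{2.1}$$
If $\eta=0$, we write $H$.

**Assumption 1 (Fixed couplings).** The parameters do not depend on the network. They satisfy $\lambda\ne0$, $0<\varpi<2\pi$ and $|\varepsilon_1|,|\varepsilon_2|,|\lambda|,|\eta|\le\lambda_0$, where $\lambda_0>0$ is an absolute constant chosen in Section 4.1.

### 2.3 The thermodynamic limit

We consider a sequence of networks and suppress its index. Unless stated otherwise, limits refer to this sequence.

**Assumption 2 (Long wires and long cycles).** $\ell\to\infty$ and $\mathsf g\to\infty$.

**Assumption 3 (Classical mixing).** There is a constant $\kappa$, independent of the network, such that for all finitely supported $F:X\times\mathbb Z\to\mathbb C$ and all integers $|s|\le2\ell$,
$$\sum_{v,t}|F(v,t)-\bar F(t+s)|^2\le\kappa\sum_{a=3}^5\sum_{v,t}|F(v,t)-F(\pi_av,t+\ell_{v,a})|^2 .\tag{2.2}$$
Here $\bar F(t)=M^{-1}\sum_vF(v,t)$.

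Assumption 3 is a Poincaré inequality for a classical particle on the wires of types 3, 4 and 5. It excludes bottlenecks and circulating temperature waves. Explicit networks satisfying Assumptions 2 and 3 are given in Section 5. Assumptions 1–3 are in force from now on.

## 3. Microscopic dynamics

Let $U(t)$ solve $i\partial_tU=H(t)U$ with $U(0)=1$, and put $\tau_t(A)=U(t)^*AU(t)$. The energy distribution of the electrons is measured by the macroscopic observables
$$N(\phi)=|\Lambda|^{-1}d\Gamma(\phi(h)),\qquad\phi\in C([-\pi,\pi],\mathbb R).$$
In particular, $N(1)$ is the particle density, which is conserved.

Let $\mathcal F$ be the set of Fermi–Dirac distributions on $I$. It consists of the functions $(1+e^{\beta E-\mu})^{-1}$ with $\beta,\mu\in\mathbb R$, together with their limits, the indicator functions of $(-\pi,E_0)$ and $(E_0,\pi)$ with $|E_0|\le\pi$.

An element $n\in\mathcal F$ is determined by its densities $\nu=\int_In$ and $e=\int_IEn$. We write $n=n_{\nu,e}$ and
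$$\Phi_\phi(\nu,e)=\int_I\phi\,n_{\nu,e}.$$
This function is continuous on a compact subset of $\mathbb R^2$ (Section 5). We fix any continuous extension to $\mathbb R^2$.

Throughout, $T$ is any sequence of times with $T/\ell\to\infty$.

**Theorem 3.1 (Thermalization of every state).** *Let $\eta=0$. For every $\phi$,*
$$\Big\|\frac1T\int_0^T\tau_t\Big(\big[N(\phi)-\Phi_\phi\big(N(1),H/|\Lambda|\big)\big]^2\Big)\,dt\Big\|\longrightarrow0 .\tag{3.1}$$
*In particular,*
$$\sup_\Psi\big\|\big(N(\phi)-\Phi_\phi(\nu_\Psi,e_\Psi)\big)\Psi\big\|\longrightarrow0,$$
*where $\Psi$ runs over all normalized joint eigenvectors of $N(1)$ and $H/|\Lambda|$, with eigenvalues $\nu_\Psi$ and $e_\Psi$.*

**Theorem 3.2 (Heating by monochromatic light).** *Let $\eta\neq0$. For every $\phi$,*
$$\Big\|\frac1T\int_0^T\tau_t\Big(\Big[N(\phi)-N(1)\int_I\phi\Big]^2\Big)\,dt\Big\|\longrightarrow0 .\tag{3.2}$$
*Moreover, $\|(N(\phi)-N(1)\int_I\phi)\Psi\|\to0$ uniformly over the normalized eigenvectors $\Psi$ of $U(2\pi/\varpi)$.*

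The time scale in these theorems is optimal. Indeed, $\|[H(t),N(\phi)]\|\le CM/|\Lambda|$, so that
$$\|\tau_t(N(\phi))-N(\phi)\|\le C|t|/\ell .\tag{3.3}$$

We next describe local observables. For measurable $n:I\to[0,1]$, let $\omega_n$ be the gauge-invariant quasi-free state of an infinite wire with $\omega_n(c_j^*c_{j'})=\int_Ine^{iE(j'-j)}$. For a polynomial $A$ in $c_0^\#,\dots,c_k^\#$, let $A_x$ be its translate starting at $x\in\Lambda$. Sums over $x$ omit the sites where it does not fit into the wire.

Let $\omega_n^+$ be the state that a *single* impurity approaches when its two wires are infinite and start in the product of the states $\omega_n$. For $\eta=0$ this limit exists by Lemma 4.1. For constant $n=\nu$ and any $\eta$, the initial state is invariant under every gauge-invariant local Hamiltonian. In that case $\omega_n^+$ occupies the two orbitals independently with probability $\nu$.

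**Theorem 3.3 (Local states of host and impurities).** *Let $\rho$ be a sequence of even states, and assume one of the following.*

- *$\eta=0$ and $(N(1),H/|\Lambda|)\to(\nu,e)$ in $\rho$-probability. Put $n=n_{\nu,e}$.*
- *$\eta\ne0$ and $N(1)\to\nu$ in $\rho$-probability. Put $n\equiv\nu$.*

*Then, for every local polynomial $A$ and every polynomial $A'$ in $d_1^\#,d_2^\#$,*
$$\frac1{|\Lambda|T}\sum_x\int_0^T|\rho(\tau_t(A_x))-\omega_n(A)|\,dt\to0,\qquad\frac1{MT}\sum_v\int_0^T|\rho(\tau_t(A'_v))-\omega^+_n(A')|\,dt\to0 .$$

For eigenvectors of $H$ the time averages can be dropped. So in any eigenvector, almost every impurity behaves as if it were coupled to an infinite thermal reservoir. Under the pump, the populations of the two orbitals become equal, and no inversion persists on time scales long compared with $\ell$.

## 4. Technical proofs

Section 4.1 treats one impurity, and Section 4.2 transfers the result to the network. Molecular chaos is proved in Sections 4.3–4.4 and exploited in Sections 4.5–4.6. The proofs of the theorems are completed in Section 4.7.

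### 4.1 One impurity in an infinite reservoir

For $p=1,2$, put $q_p(y)=\int_I\chi^pe^{iEy}$. These functions are real and even. They are $O((1+|y|)^{-3})$, because $\chi$ vanishes to second order at $\pm\pi$. On $[-\pi,\pi]$,
$$\chi(E)^pe^{iEt}=\sum_{s\in\mathbb Z}q_p(t-s)e^{iEs}.\tag{4.1}$$

Let $\mathcal V$ be the CAR algebra over two copies of $L^2(I)$, with annihilation operators $c_1(g),c_2(g)$. It describes two infinite wires. The operator of the site $-s$ and the freely evolved orbital are
$$\alpha_j(s)=c_j(e^{iEs}),\qquad\psi_j(t)=c_j(\chi e^{iEt})=\sum_sq_1(t-s)\alpha_j(s).$$
On $\mathcal V$, $\omega_n$ denotes the gauge-invariant quasi-free state with $\omega_n(c_j^*(f)c_{j'}(g))=\delta_{jj'}\langle g,nf\rangle$.

Let $P_j(\vartheta;d)=i[V(\vartheta;d),d_j]$. Explicitly,
$$P_1=-i(\varepsilon_1d_1+\lambda d_2^*d_2d_1+\eta\cos\vartheta\,d_2),$$
and $P_2$ is obtained by exchanging the indices. For an initial phase $\vartheta$, the interaction picture dynamics is defined by
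$$\partial_t\gamma_{t_0,t}=\gamma_{t_0,t}\circ i[V(\vartheta+\varpi t;\psi(t)),\,\cdot\,],\qquad\gamma_{t_0,t_0}=\mathrm{id}.$$
With $\Psi_j(t)=\gamma_{t_0,t}(\psi_j(t))$, integration gives
$$\Psi_j(t)=\psi_j(t)+\int_{t_0}^tq_2(t-t')P_j(\vartheta+\varpi t';\Psi(t'))\,dt',\tag{4.2}$$
$$\gamma_{t_0,t}(\alpha_j(s))=\alpha_j(s)+\int_{t_0}^tq_1(s-t')P_j(\vartheta+\varpi t';\Psi(t'))\,dt'.\tag{4.3}$$

The right-hand sides make sense for arbitrary contractions $\alpha_j(s)$ in a $C^*$-algebra. In that generality, $\|\psi_j(t)\|\le C_0$ for a constant $C_0\ge1$. For small $\lambda_0$, the right-hand side of (4.2) is a $\frac12$-contraction on the ball $\sup_{j,t}\|\Psi_j(t)\|\le2C_0$, uniformly in $t_0$.

Iteration expands both right-hand sides into a *tree series*. The term of order $m$ in the couplings is a sum of at most $C^m$ integrals of products of at most $2m+1$ factors $\psi^\#$. The integration variables are the vertices of a tree, and each edge carries an integrable kernel $q_p$. This term is therefore bounded by $(C\lambda_0)^m$.

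**Lemma 4.1 (Scattering by one impurity).**

*(i) For every $\epsilon>0$ there is an $r$, independent of $s,t_0,t,\vartheta$, such that the right-hand side of (4.3) is within $\epsilon$ of an odd polynomial in the $\alpha^\#_{j'}(s')$ with $|s'-s|\le r$. It is within $\epsilon$ of $\alpha_j(s)$ if $s$ has distance at least $r$ from the interval of integration.*

*(ii) As $t_0\to-\infty$ and $t\to\infty$, the element $\Psi_j(0)$ converges, and $\gamma_{t_0,t}$ converges strongly to an automorphism $S_\vartheta$ of $\mathcal V$. The convergence is uniform in $\vartheta$.*

*Proof.* For (i), truncate the tree series in $m$, and then restrict all kernels to a bounded range. The last claim of (i) follows from (4.3). For (ii), use the integrability of the kernels in each term. The same argument applies to the inverses $\gamma_{t,t_0}$, so the limit is invertible. $\square$

**Proposition 4.2 (Invariant quasi-free states).** *Let $n:I\to[0,1]$ be measurable, and suppose that $\omega_n\circ S_\vartheta=\omega_n$ for some $\vartheta$. Then $n\in\mathcal F$. If $\eta\ne0$, then $n$ is constant.*

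*Proof.* The free evolution preserves $\omega_n$ and conjugates $S_\vartheta$ to $S_{\vartheta-\varpi t}$. So the hypothesis holds for all $\vartheta$. Write $\tilde n=1-n$.

**1. Detailed balance.** For odd $W\in\mathcal V$, Wick's rule gives $\omega_n(c_1(ng)W)=\omega_n(Wc_1(\tilde ng))$. By invariance,
$$\omega_n\big(S_\vartheta(c_1(ng_1))\,W\big)=\omega_n\big(W\,S_\vartheta(c_1(\tilde ng_1))\big).\tag{4.4}$$
Let $R(g_1,g_2,g_3,g_4)$ be the average over $\vartheta$ of
$$\omega_n\big(\{[\{S_\vartheta(c_1(g_1)),c_2(g_2)\},c_2^*(g_3)],c_1^*(g_4)\}\big).$$
In (4.4), take $W=(c_2(g_2)c_2^*(g_3)-\langle g_2,\tilde ng_3\rangle)\,c_1^*(g_4)$. In Wick's rule all three factors of $W$ must then be paired with factors outside $W$. Moving $W$ to the left exchanges $n$ and $\tilde n$ in these pairings and does not change the sign. Hence
$$R(ng_1,ng_2,\tilde ng_3,\tilde ng_4)=R(\tilde ng_1,\tilde ng_2,ng_3,ng_4).\tag{4.5}$$

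Let the $g_i$ be trigonometric polynomials and put $G_i(t)=\langle g_i,\chi e^{iEt}\rangle$. In the tree series, each bracket replaces one factor $\psi^\#$ by some $G_i$ or $\bar G_i$. The average over $\vartheta$ restores invariance under time translations. Therefore
$$R=\int dt\int\mathsf m(dy)\,G_1(t)\,G_2(t+y_2)\,\overline{G_3(t+y_3)}\;\overline{G_4(t+y_4)}$$
for a finite complex measure $\mathsf m$ on $\mathbb R^3$.

The first order contributes $i\lambda\delta_0$ to $\mathsf m$. Only terms containing $\lambda$ have three or more factors. So, in total variation and uniformly in $n$,
$$\|\mathsf m-i\lambda\delta_0\|\le|\lambda|\sum_{m\ge2}(2m+1)^3C^m\lambda_0^{m-1}\le|\lambda|/2$$
if $\lambda_0$ is small. The Fourier transform of $\mathsf m$ thus has no zeros.

Consequently, $R$ is the integral of $\bar g_1(E_1)\bar g_2(E_2)g_3(E_3)g_4(E_4)$ over $\{E_1+E_2=E_3+E_4\}\subset I^4$ against a bounded density without zeros. By continuity this formula extends to bounded $g_i$. Now (4.5) gives, almost everywhere on that set,
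$$n(E_1)n(E_2)\tilde n(E_3)\tilde n(E_4)=\tilde n(E_1)\tilde n(E_2)n(E_3)n(E_4).\tag{4.6}$$

**2. The solutions of (4.6).** Extend both $n$ and $\tilde n$ by zero outside $I$. The function $k(y)=\int n(E)\tilde n(E+y)\,dE$ is continuous.

Suppose first that $k(0)>0$. Integrating (4.6) over $E_2$ and $E_3$ gives
$$n(E)\int\tilde n(E')k(E-E')\,dE'=\tilde n(E)\int n(E')k(E'-E)\,dE'.$$
Both integrals are continuous in $E$, and their sum is positive on $I$. So $n$ has a continuous version, for which (4.6) holds everywhere. On a component of the nonempty open set $\{0<n<1\}$, the function $\log(n/\tilde n)$ satisfies Jensen's equation and is therefore affine. It cannot diverge at an endpoint. Hence the component is $I$, and $n\in\mathcal F$.

If $k(0)=0$, then $n$ is an indicator function and both sides of (4.6) vanish. The open sets $J=\{E:n*n(2E)>0\}$ and $\tilde J=\{E:\tilde n*\tilde n(2E)>0\}$ are then disjoint. They contain the density points of $\{n=1\}$ and $\{\tilde n=1\}$ respectively, so they coincide with these sets up to null sets. It follows that $J+J\subset2J$, so $J$ is an interval or empty. The same holds for $\tilde J$, and again $n\in\mathcal F$.

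**3. The pump.** Let $\eta\neq0$, and let $R'(g_1,g_2)$ be the average of $e^{-i\vartheta}\omega_n(\{S_\vartheta(c_1(g_1)),c_2^*(g_2)\})$ over $\vartheta$. Only terms containing $\eta$ contribute. As in Step 1,
$$R'=\int dt\,e^{i\varpi t}\int\mathsf m'(dy)\,G_1(t)\overline{G_2(t+y)},\qquad\|\mathsf m'+\tfrac{i\eta}2\delta_0\|\le|\eta|/4,$$
if $\lambda_0$ is small. Equation (4.4) with $W=c_2^*(g_2)$ gives $R'(ng_1,\tilde ng_2)=R'(\tilde ng_1,ng_2)$. Hence $n(E)=n(E+\varpi)$ for almost all $E\in(-\pi,\pi-\varpi)$. The only elements of $\mathcal F$ with this property are the constants. $\square$

### 4.2 Propagation in the network

**Lemma 4.3 (Wires and junctions).** *The following hold in norm, uniformly in $t_0\in\mathbb R$ and $v\in X$.*

*(i) Fix $\delta>0$. If the sites $(v,a,j)$ and $(v,a,j-t)$ have distance at least $\delta\ell$ from both ends of their wire, then*
$$\tau_{t_0+t}(c_{(v,a,j)})=\tau_{t_0}(c_{(v,a,j-t)})+O(\ell^{-1}).$$

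*(ii) Put $\alpha_a(s)=\tau_{t_0}(c(u^{-s}\delta_{(v,a,0)}))$. Insert these operators in (4.2)–(4.3), with initial time $0$ and $\vartheta=\varpi t_0$. Let $|s|,|t|\le\ell/4$ be integers. Up to $O(\ell^{-1})$, the operator $\tau_{t_0+t}(c(u^{t-s}\delta_{(v,a,0)}))$ equals the right-hand side of (4.3) for $a\le2$, and $\alpha_a(s)$ for $a\ge3$. Moreover, $\tau_{t_0+t}(d_{v,j})=\Psi_j(t)+O(\ell^{-1})$.*

*Proof.* For $g\in\mathbb C^\Lambda$, the Heisenberg equation reads
$$\tau_{t_0+t}(c(g))=\tau_{t_0}(c(e^{ith}g))+\int_0^t\tau_{t_0+t'}\Big(\sum_{v',j}\langle e^{i(t-t')h}g,f_{v',j}\rangle P_{v',j}\Big)dt',$$
where $P_{v',j}=P_j(\varpi(t_0+t');d_{v'})$. The operators $P^\#_{v',j}$ at different junctions anticommute. Since $Y^*Y\le\{Y^*,Y\}$, this implies $\|\sum z_{v',j}P_{v',j}\|\le C\|z\|_2$, independently of $M$.

Take $g=\chi(h)^{p-1}u^x\delta_{(v,a,0)}$. By (4.1),
$$\langle e^{iyh}g,f_{v',j}\rangle=\sum_{m\in\mathbb Z}q_p(y-x-m)\,\langle u^{-m}\delta_{(v,a,0)},\delta_{(v',j,0)}\rangle .$$
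The last factor has $\ell^2$-norm at most $1$ in $(v',j)$. It vanishes for $-\ell_{v,a}<m<\ell$, $m\ne0$.

In case (i), all remaining terms have $|y-x-m|\ge\delta\ell$, and their sum is $O(\ell^{-2})$. In case (ii) we have $|y-x|\le\ell/2$, so only the term $m=0$ remains, up to $O(\ell^{-2})$. The time integral turns these errors into $O(\ell^{-1})$.

Taking $p=2$ and $x=0$, we see that $\tau_{t_0+t}(d_{v,j})$ solves (4.2) for real $|t|\le\ell/4$, up to $O(\ell^{-1})$. The contraction property gives the last claim. The others follow with $p=1$. $\square$

Join $x$ to $y$ by an oriented bond if $\langle\delta_y,u\delta_x\rangle\ne0$. A *walk* may use bonds in both directions. Its *length* is the number of forward steps minus the number of backward steps. We write $y\prec_{t,r}x$ if some walk from $y$ to $x$ has at most $r$ backward steps and length in $[t-r,t+r]$.

Fix $m$ and $r$, and let $t\le m\ell$. Since $\mathsf g\to\infty$, such walks eventually stay in a tree made of boundedly many wires. Each site is then related by $\prec_{t,r}$ to boundedly many sites, in either direction.

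**Lemma 4.4 (Causality).** *For all $m\in\mathbb N$ and $\epsilon>0$ there is an $r$ such that the following holds in all sufficiently large networks, for all $t_0\in\mathbb R$, $x\in\Lambda$ and integers $0\le t\le m\ell$.*

- *$\tau_{t_0+t}(c_x)$ is within $\epsilon$ of $\tau_{t_0}(A)$ for some odd $A$ supported in $\{y:y\prec_{t,r}x\}$.*
- *$\tau_{t_0}(c_x)$ is within $\epsilon$ of $\tau_{t_0+t}(A')$ for some odd $A'$ supported in $\{y:x\prec_{t,r}y\}$.*

*Proof.* Suppose first that $t\le\ell/16$. If $x$ has distance at least $\ell/8$ from both ends of its wire, apply Lemma 4.3(i). Otherwise $\delta_x$ is a combination of the five vectors $u^{t-s}\delta_{(v,a,0)}$, for one $v$ and one $|s|\le\ell/4$, and we apply Lemmas 4.3(ii) and 4.1(i).

If $s\notin[-r,t+r]$, the propagation is approximately free. Otherwise $x$ is at most $r$ steps upstream of $v$, and the sites of the approximant are at most $2r$ steps downstream of $v$. In both cases the support is as claimed, after increasing $r$.

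For general $t$, compose at most $16m$ such steps. At each stage the approximant is a combination of boundedly many monomials with bounded coefficients, so the accuracies can be chosen successively. The second claim follows in the same way with negative times. $\square$

### 4.3 Odd correlations in Gibbs states

Call an operator $B=\sum_ZB_Z$ *$K$-local* if its terms are even and self-adjoint, each term has norm at most $K$ and acts on at most $K$ sites, and each site belongs to at most $K$ terms. A *chain* is a sequence of terms in which consecutive supports intersect.

In the next lemma, it is essential that the exponent is quadratic in $z$ and does not depend on $K$.

**Lemma 4.5 (Gaussian bound).** *Fix $K,z,\delta>0$, and let $p$ be sufficiently large, depending only on these numbers. Let $F_1,\dots,F_p,F'_1,\dots,F'_p$ be odd self-adjoint unitaries with disjoint supports of at most $K$ sites each. Let $B$ be $K$-local, and suppose that every chain joining the support of some $F_j$ to that of some $F'_k$ has at least $\delta p$ terms. Then $Q=\sum_jiF_jF_j'$ satisfies*
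$$\operatorname{tr}e^{B+zQ}\le e^{2pz^2}\operatorname{tr}e^B .$$

*Proof.* Put $D=e^B/\operatorname{tr}e^B$. By the Golden–Thompson inequality, it suffices to bound $\operatorname{tr}(De^{zQ})$.

The maps $\mathcal K_j:Y\mapsto F_jYF_j'$ are commuting self-adjoint unitaries for the Hilbert–Schmidt scalar product. Hence
$$\mathcal G_z=\prod_{j=1}^p(\cosh z+i\sinh z\;\mathcal K_j)$$
has norm $(\cosh2z)^{p/2}\le e^{pz^2}$ on the Hilbert–Schmidt space. The same holds for $\mathcal G_{-z}$. Moreover, $\mathcal G_z(1)=e^{zQ}$. Expanding the product gives
$$\mathcal G_z(Y)=\sum_{S\subset\{1,\dots,p\}}g_S\,A_SYA'_S,\qquad\sum_S|g_S|=e^{pz},$$
where $A_S$ and $A_S'$ are products of the $F_j$ and of the $F_j'$ with $j\in S$.

Consider the entire functions
$$f_+(\zeta)=\operatorname{tr}\big(D^{1-\zeta}\mathcal G_z(D^\zeta)\big),\qquad f_-(\zeta)=\operatorname{tr}\big(D^{-\zeta}\mathcal G_{-z}(D^{1+\zeta})\big).$$
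They are bounded on vertical strips. By the Cauchy–Schwarz inequality,
$$|f_\pm(\zeta)|\le e^{pz^2}\qquad\text{for }\operatorname{Re}\zeta=\pm\tfrac12.\tag{4.7}$$
On the imaginary axis, with $A_S(t)=D^{-it}A_SD^{it}$,
$$f_+(it)-f_-(it)=\sum_Sg_S\operatorname{tr}\Big(D\big(A_S(t)A_S'-(-1)^{|S|}A'_SA_S(t)\big)\Big).$$
The Lieb–Robinson bound (5.1) therefore gives
$$|f_+(it)-f_-(it)|\le2e^{pz}\min\Big\{1,\;Kp\sum_{k\ge\delta p}\frac{(2K^3|t|)^k}{k!}\Big\}.\tag{4.8}$$
In particular, $f_+(0)=f_-(0)=\operatorname{tr}(De^{zQ})$.

Put $W(\zeta)=\zeta^{-1}e^{pz^2\zeta^2}$. Apply Cauchy's theorem to $f_+W$ on the strip $0\le\operatorname{Re}\zeta\le\frac12$, and to $f_-W$ on the strip $-\frac12\le\operatorname{Re}\zeta\le0$. Each strip contributes half a residue at $0$, so
$$2\pi i\operatorname{tr}(De^{zQ})=\int_{\frac12+i\mathbb R}f_+W-\int_{-\frac12+i\mathbb R}f_-W-\int_{i\mathbb R}(f_+-f_-)W .$$

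By (4.7), the first two integrals are $O(p^{-1/2}e^{5pz^2/4})$. In the third, the region $t^2\ge2/z$ contributes $o(1)$ as $p\to\infty$, because $e^{pz-pz^2t^2}\le e^{-pz^2t^2/2}$ there. The remaining bounded region also contributes $o(1)$, because the sum in (4.8), divided by $|t|$, decays faster than any exponential in $p$. The claim follows. $\square$

### 4.4 Molecular chaos for every state

Fix a wire $w=(v,a)$. The wires whose ends are within graph distance $\mathsf g/4$ of $v$ form a tree. The *height* of a site $y$ of this tree is the length of any walk in the tree from $(v,a,0)$ to $y$.

The *front* consists of $w$ and all wires of the tree that can be reached from $w$ without passing through $v$. The other wires form the *rear*. A walk in the tree can change sides only by visiting height $0$.

Call $x=(v,a,j)$ *interior* if it has distance at least $\ell/3$ from both ends of $w$. For $r\geq1$, let $Z_r(x)$ be the set of sites of height in $[j-r,j+r]$ on the wires whose ends are within distance $r$ of $v$. For an even state $\rho$, put
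$$\mu_r(x,t)=\max_G|\rho(\tau_t(G))|,$$
where $G$ runs over the monomials supported in $Z_r(x)$ that have an odd number of factors on $w$.

**Proposition 4.6 (Molecular chaos).** *For every $r$ and every sequence of even states,*
$$\frac1{|\Lambda|T}\sum_{x\text{ interior}}\int_0^T\mu_r(x,t)\,dt\longrightarrow0 .$$

*Proof.* **1. Reductions.** Only even $G$ contribute. Such a $G$ is either odd on the rear, or odd on the front with $w$ removed. The second case is the mirror image of the first under reversal of time and of all orientations, and Lemma 4.4 is symmetric under this reversal. We therefore restrict the maximum to the first case. Then
$$\mu_r(x,t)=\rho(\tau_t(iFF')),$$
where $F$ and $F'$ are odd self-adjoint unitaries on the front and rear parts of $Z_r(x)$. We call $iFF'$ the *test* at $(x,t)$.

Fix $m\in\mathbb N$, and put $z=m^{-1/2}$, $\Delta=5r\ell$ and $t_k=t_0+k\Delta$. An integer $p$ will be chosen later, independently of the network. We divide the interior sites into classes as follows.

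- Colour the wires so that wires of the same colour start at junctions more than $2r$ apart.
- On each wire, sort the positions $j$ by their residue modulo $2r+1$.
- Cut each resulting progression into *blocks* of $p$ consecutive elements, and separate the even-numbered blocks from the odd-numbered ones.

The number of classes depends only on $r$. Incomplete blocks contain $o(|\Lambda|)$ sites and are discarded.

Fix a class, and let $Q_k$ be the sum of its tests at time $t_k$. Put $\mathcal Q_k=\sum_{k'=k}^m\tau_{t_{k'}}(Q_{k'})$ and $\mathcal Q_{m+1}=0$. We claim that in all large networks, uniformly in $t_0$ and $\rho$,
$$\log\operatorname{tr}e^{z\mathcal Q_k}\le\log\operatorname{tr}e^{z\mathcal Q_{k+1}}+3z^2|\Lambda| .\tag{4.9}$$
Granting this,
$$z\rho(\mathcal Q_1)\le\log\operatorname{tr}e^{z\mathcal Q_1}\le|\Lambda|(\log2+3mz^2),$$
and hence $\rho(\mathcal Q_1)\le4\sqrt m\,|\Lambda|$. Divide by $m|\Lambda|$, sum over the classes and average over $t_0\in[0,T]$. Since $m\Delta/T\to0$, the expression in the proposition has upper limit at most $C(r)m^{-1/2}$. As $m$ is arbitrary, it remains to prove (4.9).

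**2. Localizing the later tests.** By Lemma 4.4, each test occurring in $\tau_{t_k}^{-1}(\mathcal Q_{k+1})$ can be approximated within $z/(2m)$ by an even self-adjoint operator with the following property. If the test belongs to time $t_{k'}$, every site $y$ of the approximant satisfies $y\prec_{t_{k'}-t_k,r'}x'$ for some site $x'$ of the test. Here $r'$ depends only on $m$ and $r$.

Let $\tilde{\mathcal Q}$ be the sum of these approximants. Its distance from $\tau_{t_k}^{-1}(\mathcal Q_{k+1})$ is at most $z|\Lambda|/2$. So (4.9) follows from
$$\log\operatorname{tr}e^{z(\tilde{\mathcal Q}+Q_k)}\le\log\operatorname{tr}e^{z\tilde{\mathcal Q}}+2z^2|\Lambda|.\tag{4.10}$$

We remove the blocks of $Q_k$ one at a time, using Lemma 4.5. At each step, $B$ is $z$ times the sum of $\tilde{\mathcal Q}$ and the other remaining blocks. Its terms are the individual tests and approximants, multiplied by $z$. It is $K$-local with $K=K(m,r)$, independently of $p$. It remains to check the condition on chains.

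**3. Short chains cannot change sides.** Let the block lie on $w=(v,a)$, at positions in $[j_1,j_2]$. In a large network, every chain of at most $p$ terms that starts at the block stays in the tree of $w$, together with the associated tests and walks.

Within one term, heights differ by at most $2(r+r')$. Put $\delta=1/(8(r+r'))$ and take $p\ge4r$. Along a chain of fewer than $\delta p$ terms, all heights then stay within $p/2$ of $[j_1,j_2]$. In a large network they exceed $\ell/4$. No term in this range of heights meets both the front and the rear:

- Tests from other blocks on $w$ lie outside this range, because every second block was left out.
- A test of $Q_k$ on another wire lives in a ball of radius $r$ that does not contain $v$. This ball lies on one side.
- For an approximant, the walk from $y$ to $x'$ starts above height $\ell/4$ and has at most $r'$ backward steps. So $y$ and $x'$ are on the same side, and $x'$ has height greater than $\Delta$. In the ball that carries the test, heights vary by at most $4r\ell<\Delta$. This ball therefore lies on one side, and so does the approximant.

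Thus every chain joining some $F_j$ of the block to some $F'_{j'}$ has at least $\delta p$ terms. Choose $p$ large enough for Lemma 4.5. There are at most $|\Lambda|/p$ blocks, which proves (4.10). $\square$

### 4.5 Limiting fields on a tree

Fix a sequence of even states $\rho$ and a free ultrafilter on the sequence of networks. Consider uniformly bounded sequences of measurable functions $A(v,t)$ on $X\times\mathbb R$, with values in the operators on Fock space. Let $\mathfrak A$ be their $C^*$-algebra modulo the sequences that tend to zero uniformly. Elements whose values are multiples of the identity are called *scalars*.

The limit along the ultrafilter,
$$\langle A\rangle=\lim\frac1{MT}\sum_v\int_0^T\rho(A(v,t))\,dt,$$
is a state on $\mathfrak A$. Let $\mathfrak H$ be its GNS space and $\Omega$ its cyclic vector. Since $T/\ell\to\infty$, the state is invariant under the automorphisms
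$$(\theta_aA)(v,t)=A(\pi_av,t+\ell_{v,a})\quad(1\le a\le5),\qquad(\theta_0A)(v,t)=A(v,t+1).$$
We use the same symbols for the induced unitaries on $\mathfrak H$.

With $j_0=\lfloor\ell/2\rfloor$ and $s\in\mathbb Z$, define the outgoing, incoming and rotated incoming fields of a junction by
$$b_a(s)(v,t)=\tau_{t+j_0}(c_{(v,a,j_0-s)}),\qquad b'_a=\theta_a^{-1}b_a,\qquad\alpha_a=\sum_{a'}\sigma_{aa'}b'_{a'} .$$
By Lemma 4.3(i), $\theta_0b_a(s)=b_a(s+1)$. By the same lemma, with $y=\lfloor\ell/8\rfloor$, the fields $\alpha_a(s)$ and $b_a(s)$ are represented by
$$\tau_{t-y}\big(c(u^{-y-s}\delta_{(v,a,0)})\big)\qquad\text{and}\qquad\tau_{t+y}\big(c(u^{y-s}\delta_{(v,a,0)})\big).$$
So each of the three families satisfies the CAR. Lemmas 4.3(ii) and 4.1(ii) give
$$b_a=\alpha_a\quad(a\ge3),\qquad b_j=S_\vartheta(\alpha_j)\quad(j=1,2),\tag{4.11}$$
where $\vartheta(v,t)=\varpi t$ modulo $2\pi$. In particular, together with the scalars, the incoming and the outgoing fields generate the same $C^*$-algebra.

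The maps $\theta_1,\dots,\theta_5$ define an action $g\mapsto\theta_g$ of the free group with generators $\mathbf1,\dots,\mathbf5$ and unit $o$. In its Cayley tree, orient the edge $(g,a)$ from $g$ to $g\mathbf a$, and attach the fields $\theta_gb_a(s)$ to it. Two edges, or an edge and a vertex, are *comparable* if they lie on a common oriented path.

**Lemma 4.7 (Sign symmetry).** *Fields on incomparable edges anticommute. If $F$ is an odd polynomial in the fields of an edge, and $Y$ belongs to the $C^*$-algebra generated by the scalars and the edges incomparable with it, then $\langle FY\rangle=0$.*

*Proof.* By invariance, we may take the edge to be $(o,a)$. Let $x=(v,a,j)$ be any interior site. By Lemma 4.3(i), the fields of this edge at $(v,t)$ are represented at time $t+j$ on sites of $(v,a)$ at bounded distance from $x$.

A field on another edge has the form $\tau_{t'}(c_{x'})$, where $x'$ is an interior site of height $t'-t+O(1)$. By Lemma 4.4, it is within $\epsilon$ of $\tau_{t+j}(A)$, with $A$ odd and supported in $Z_r(x)$ for some fixed $r$. If the two edges are incomparable, a walk in the tree between their interior sites has at least $\ell/3$ backward steps, in either direction. So $A$ does not involve the wire $(v,a)$. This proves the first claim.

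For polynomial $Y$, expand the approximants into monomials. This gives $|\rho((FY)(v,t))|\le C\epsilon+C_\epsilon\,\mu_r(x,t+j)$ in large networks. Average over $v$, $j$ and $t$, apply Proposition 4.6, and let $\epsilon\to0$. $\square$

### 4.6 From sign symmetry to Wick's rule

Let $\mathcal C(g)$ be the $C^*$-algebra generated by the scalars and the edges incomparable with the vertex $g$. The group $U(5)$ acts on polynomials in the $\alpha^\#_a(s)$ through the index $a$.

**Lemma 4.8 (Rotation symmetry).** *For $Y\in\mathcal C(g)$, the functional $A\mapsto\langle\theta_g(A)Y\rangle$ is invariant under $SU(5)$.*

*Proof.* Its stabilizer is a closed subgroup of $U(5)$. Let $\mathfrak l$ be the complexified Lie algebra of this subgroup. Let $p_a$ be the coordinate projections belonging to the fields $\alpha_a$, and $p'_k$ those belonging to the fields $b'_k$.

By Lemma 4.7 and (4.11), the stabilizer contains $1-2p_k'$ for all $k$, and $1-2p_a$ for $a\ge3$. The product $(1-2p_a)(1-2p_k')$ is a rotation in a plane, with cosine $-3/5$. Its angle is an irrational multiple of $\pi$, because $(3+4i)/5$ is not an algebraic integer. Its generator $[p_a,p_k']$ therefore belongs to $\mathfrak l$.

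Conjugating with $1-2p'_l$ shows that $p'_lp_ap'_k-p'_kp_ap'_l\in\mathfrak l$ for $l\ne k$. In terms of the matrix units $E_{lk}$ of the incoming basis, this element is proportional to $E_{lk}-E_{kl}$ for $a=5$. For $a=4$ it is proportional to $\zeta E_{lk}-\bar\zeta E_{kl}$ with $\zeta\notin\mathbb R$. So $\mathfrak l$ contains all off-diagonal matrix units, and hence $\mathfrak{sl}_5$. $\square$

We now use the mixing assumption. Put $\mathcal P=\frac13(\theta_3+\theta_4+\theta_5)$, and let $\Pi$ be the orthogonal projection onto its fixed vectors in $\mathfrak H$. These are the common fixed vectors of $\theta_3,\theta_4,\theta_5$. The averages
$$(\mathcal M_aA)(v,t)=|\Lambda|^{-1}\sum_{v'\in X}\ \sum_{0\le j<\ell_{v',a}}A(v',t-j)$$
induce bounded operators on $\mathfrak H$, by convexity.

Apply (2.2) to the Hilbert–Schmidt valued function $A(v,t)\rho^{1/2}1_{[0,T]}(t)$ on each coset of $\mathbb Z$ in $\mathbb R$. The cutoff causes an error $O(\ell/T)$ in the normalized squared norms. So $A$ is close to every translate of its junction average by at most $2\ell$, with limiting error at most $C\sum_{a\ge3}\|(\theta_a-1)A\Omega\|$. It follows that
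$$\text{every vector in the range of }\Pi\text{ is fixed by }\theta_0,\theta_1,\dots,\theta_5\text{ and by }\textstyle\sum_a\mathcal M_a .\tag{4.12}$$

Let $\mathfrak H_0\subset\mathfrak H$ be the cyclic subspace generated from $\Omega$ by the scalars and the fields on all edges. Define
$$O(s,s')=\frac15\sum_a\alpha_a^*(s)\alpha_a(s'),\qquad O_k=\theta_{g_k}\,\frac1k\sum_{i<k}\mathcal P^iO,\qquad g_k=(\mathbf2\,\mathbf1^{-1})^k\,\mathbf3 .$$
By the mean ergodic theorem and (4.12), $O_k\Omega\to\Pi O\Omega$. The element $O_k$ is even and involves only scalars and edges descending from $g_k$. For large $k$ it therefore commutes with any given field. Hence $O_k(s,s')$ converges strongly on $\mathfrak H_0$ to an operator $\hat O(s,s')$. Exchanging $\mathbf1$ and $\mathbf2$ in $g_k$ gives the same limit.

The operators $\hat O(s,s')$ commute with the fields, with the scalars and with each other. By (4.12) they depend only on $s-s'$. By the CAR, the matrix $(\hat O(s,s'))$ lies between $0$ and $1$.

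Let $\mathcal Z$ be the commutative von Neumann algebra on $\mathfrak H_0$ generated by the $\hat O(s,s')$ and the scalars. With the state $\langle\cdot\rangle$, we regard it as an algebra of random variables. By Herglotz' theorem, there is a random function $\hat n:I\to[0,1]$ such that
$$\hat O(s,s')=\int_I\hat n\,e^{iE(s-s')}.$$

**Proposition 4.9 (Wick's rule before and after scattering).** *For $A\in\mathcal V$ and $Z\in\mathcal Z$,*
$$\langle A(\alpha_1,\alpha_2)Z\rangle=\langle\omega_{\hat n}(A)Z\rangle=\langle A(b_1,b_2)Z\rangle .$$
*The corresponding formula holds for polynomials in any single field $b_a$.*

*Proof.* **1. Transport of the covariance.** Let $a\ge3$. By Lemma 4.8, the expectation $\langle\theta_g(b_a^*(s)b_a(s'))Y\rangle$ equals $\langle\theta_g(O(s,s'))Y\rangle$ if $Y\in\mathcal C(g)$. It equals $\langle\theta_{g\mathbf a}(O(s,s'))Y\rangle$ if $Y\in\mathcal C(g\mathbf a)$.

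Suppose that $Y\in\mathcal C(g\mathbf ag')$ for every word $g'$ in $\mathbf3,\mathbf4,\mathbf5$, including the empty word. Iterating the two identities replaces $O$ by $\mathcal P^iO$ for any $i$. The mean ergodic theorem then gives
$$\langle\theta_g(b_a^*(s)b_a(s'))\,Y\rangle=\langle\hat O(s,s')\,Y\rangle .\tag{4.13}$$
Using $\mathcal P^*$, we obtain (4.13) also if $Y\in\mathcal C(gg'^{-1})$ for all such words $g'$.

**2. Incoming fields.** Let $A$ be an odd polynomial in $\alpha_1^\#,\alpha_2^\#$, and let $Z$ be a product of scalars and elements $O_k(s,s')$. Then $Z\in\mathcal C(o)$. For $j\in\{1,2\}$, Lemma 4.8 shows that the functional $\langle\,\cdot\,Z\rangle$ vanishes on commutators with $\sum_{s'}\alpha_j^*(s')\alpha_3(s')$. Taking the commutator with $\alpha_3^*(s)A$ gives
$$\langle\alpha_j^*(s)AZ\rangle=\sum_{s'}\langle b_3^*(s)b_3(s')\,\{\alpha_j^*(s'),A\}Z\rangle .$$
By (4.11), $A$ belongs to the algebra of the scalars and the edges $(o,1)$, $(o,2)$. So $\{\alpha_j^*(s'),A\}Z\in\mathcal C(\mathbf3g')$ for all words $g'$ as above, and (4.13) yields
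$$\langle\alpha_j^*(s)AZ\rangle=\sum_{s'}\langle\{\alpha_j^*(s'),A\}\,\hat O(s,s')Z\rangle .\tag{4.14}$$
By strong limits, this extends to all $Z\in\mathcal Z$. Together with its adjoint, (4.14) is the recursion that defines $\omega_{\hat n}$. Odd expectations vanish. Induction on the degree proves the first equality.

**3. Outgoing fields.** Let $A$ be an odd polynomial in $b_1^\#,b_2^\#$. We repeat Step 2 at the vertex $\mathbf1$, rotating its incoming edges $(o,1)$ and $(\mathbf1\mathbf3^{-1},3)$ into each other. This is allowed, because $b_2$ and $Z$ belong to $\mathcal C(\mathbf1)$. The fields $b_1,b_2$ and $Z$ also belong to every $\mathcal C(\mathbf1\mathbf3^{-1}g'^{-1})$, so the second form of (4.13) applies. We obtain (4.14) with $b_1$ in place of $\alpha_j$. Exchanging $\mathbf1$ and $\mathbf2$ throughout gives it for $b_2$. This proves the second equality.

For $a\ge3$, rotate $b_a=\alpha_a$ into $\alpha_1$ by Lemma 4.8. $\square$

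### 4.7 Proof of Theorems 3.1–3.3

**1. The distribution $\hat n$ is thermal.** By (4.11) and Proposition 4.9, $\omega_{\hat n}(S_\vartheta A)=\omega_{\hat n}(A)$ almost surely for each $A\in\mathcal V$. Here we use that $\vartheta\mapsto S_\vartheta A$ is norm continuous and that functions of $\vartheta$ are scalars. Since $\mathcal V$ is separable, Proposition 4.2 applies almost surely. Thus $\hat n\in\mathcal F$, and $\hat n$ is a constant function if $\eta\ne0$.

**2. It is the macroscopic distribution.** Regard $N(\phi)$ as the element $(v,t)\mapsto\tau_t(N(\phi))$ of $\mathfrak A$, and extend it linearly to complex $\phi$. For $\phi=e^{iEk}$ and any $p\in\mathbb N$, Lemma 4.3(i) gives
$$N(\phi)=\sum_a\mathcal M_a\Big(\frac1p\sum_{s<p}b_a^*(s+k)b_a(s)\Big).$$
Indeed, the sites within distance $\delta\ell$ of a junction contribute $O(\delta)$, and $\delta$ is arbitrary.

By Proposition 4.9, the inner average applied to $\Omega$ is within $Cp^{-1/2}$ of $\hat O(k,0)\Omega$. Letting $p\to\infty$ and using (4.12), we get $N(\phi)\Omega=\hat O(k,0)\Omega$. Moreover, $N(\phi)$ commutes with all the fields, by Lemma 4.4 and the bound $\|[N(\phi),c_x]\|\le C/|\Lambda|$. Therefore
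$$N(\phi)=\int_I\phi\,\hat n\qquad\text{on }\mathfrak H_0 .\tag{4.15}$$

Since $\operatorname{tr}u^k=0$ for $0<|k|<\ell$, the eigenvalues of $h$ become equidistributed on $I$. Hence $\|N(\phi)\|_{\mathfrak A}\le\int_I|\phi|$, and (4.15) extends to all continuous $\phi$. Finally, $H/|\Lambda|=N(E)$ in $\mathfrak A$, because the impurity terms contribute $O(\ell^{-1})$.

**3. Theorems 3.1 and 3.2.** The operators in (3.1) and (3.2) are positive and even. Choose even states $\rho$ in which their norms are attained. By Steps 1 and 2, the expectations tend to zero along every free ultrafilter. This proves (3.1) and (3.2).

The statement on eigenvectors of $H$ follows by taking expectations. For Floquet eigenvectors, let $T$ be a multiple of $2\pi/\varpi$. The average in (3.2) is then an average over one period, which can be removed by (3.3).

**4. Theorem 3.3.** Under its hypotheses, Steps 1 and 2 give $\hat n=n$ almost surely. Apply Proposition 4.9 with the scalar $Z(v,t)$ equal to the conjugate phase of $\rho(A(b_a)(v,t))-\omega_n(A)$. This shows that the modulus of that difference tends to zero on average over $(v,t)$. Lemma 4.3(i) moves the result to the other positions on the wires, which proves the first limit.

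By Lemmas 4.3(ii) and 4.1(ii), the element $(v,t)\mapsto\tau_t(d_{v,j})$ of $\mathfrak A$ is $\Psi_j(0)$ with initial time $-\infty$, evaluated on $\alpha_1,\alpha_2$. The same argument therefore gives the second limit. $\square$

## 5. Appendix

**1. Two standard inequalities.** The Golden–Thompson inequality states that $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$ for self-adjoint matrices $A,B$.

We use the fermionic Lieb–Robinson bound in the following form. Let $B$ be $K$-local. Let $A,A'$ be contractions of definite parity with disjoint supports $Y,Y'$, and suppose that every chain from $Y$ to $Y'$ has at least $R$ terms. Then the graded commutator satisfies
$$\big\|[e^{itB}Ae^{-itB},A']_{\rm gr}\big\|\le2|Y|\sum_{k\ge R}\frac{(2K^3|t|)^k}{k!}.\tag{5.1}$$
To see this, let $C_Y(t)$ be the supremum of the left-hand side over such $A$. The basic inequality of [NSY] is, for $t\geq 0$,
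$$C_Y(t)\le C_Y(0)+2\sum_{Z\cap Y\ne\emptyset}\|B_Z\|\int_0^tC_Z(s)\,ds .$$
Iterating it and counting chains gives (5.1).

**2. The Fermi–Dirac family.** The set $\mathcal F$ is compact in $L^1(I)$. Indeed, if $|\beta|+|\mu|\to\infty$, a subsequence converges almost everywhere to one of the indicator functions.

The function $(1+e^{\beta E-\mu})^{-1}$ is the unique maximizer of the strictly concave entropy $-\int_I(n\log n+\tilde n\log\tilde n)$ at its own values of $(\nu,e)$. Each indicator function in $\mathcal F$ is the unique maximizer of one of the linear functionals $\pm(E_0\nu-e)$. So $n\mapsto(\nu,e)$ is injective on $\mathcal F$, and hence a homeomorphism onto a compact set. This gives the continuity of $\Phi_\phi$.

**3. Explicit networks.** We use the theorem of Bourgain and Gamburd [BG, Theorem 1]: if a finite subset of $SL_2(\mathbb Z)$ generates a non-elementary subgroup, then the corresponding Cayley graphs of $SL_2(\mathbb F_p)$ have a uniform spectral gap for all large primes $p$.

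Let
$$A=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\Gamma_a=A^aA^{\mathsf T}A^{-a}\quad(1\le a\le5).$$
The matrices $A,A^{\mathsf T}$ freely generate a free group, and hence so do the $\Gamma_a$. Take $X=SL_2(\mathbb F_p)$ and $\pi_av=\Gamma_av$. Let $p\to\infty$, and let $\ell\to\infty$ arbitrarily subject to $\ell<M$. Give the wires of types 1 to 4 the length $\ell$. Distribute the lengths of the wires of type 5 as evenly as possible over $\{\ell,\dots,2\ell\}$, in any order.

**Lemma 5.1.** *These networks satisfy Assumptions 2 and 3.*

*Proof.* A nontrivial reduced word of length $k$ in the $\Gamma_a^{\pm1}$ is an integer matrix different from the identity, with entries at most $C^k$. So $\mathsf g\ge C^{-1}\log p$. This is Margulis' argument.

For (2.2), take the Fourier transform in $t$. For $|\xi|\le\pi$ and $F:X\to\mathbb C$, put
$$\mathcal E=\sum_{a=3}^5\frac1M\sum_v|F(v)-e^{i\xi\ell_{v,a}}F(\pi_av)|^2 .$$
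Types 3 and 4 have the same length. So $F$ is invariant under $\Gamma_3\Gamma_4^{-1}$ and $\Gamma_3^{-1}\Gamma_4$ up to $2\sqrt{\mathcal E}$ in the normalized $\ell^2$-norm. These two matrices generate a free group of rank two, and [BG] gives $\|F-\bar F\|^2\le C\mathcal E$.

The term $a=5$ now yields
$$|\bar F|^2\,\frac1M\sum_v|1-e^{i\xi\ell_{v,5}}|^2\le C\mathcal E .$$
Every value in $\{\ell,\dots,2\ell\}$ occurs at least $M/(2\ell+2)$ times as a length. The last average is therefore at least $C^{-1}\min\{1,\xi^2\ell^2\}$. Hence $\|F-e^{i\xi s}\bar F\|^2\le C\mathcal E$ for $|s|\le2\ell$, which is (2.2). $\square$
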